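# The axial anomaly in large-N QCD is incompatible with a canonical string, however the string is renormalized

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bochicchio has argued that no canonical theory of open and closed strings solves 't Hooft large-$N$ QCD, because glueball amplitudes are ultraviolet divergent at order $N_f/N$. That divergence is present if the string tension is tied to the planar renormalization-group invariant scale, and absent if it is tied to $\Lambda_{QCD}$. We prove a no-go theorem that holds for every such choice and involves no cutoff. The Chan–Paton rule and the nonanomalous chiral symmetry force the boundary state to be independent of the axial phase. By open/closed duality, the on-shell integrand for the $\eta'$–pion mass splitting then vanishes at any genus and with any number of holes, contrary to the Witten–Veneziano formula. For correlators the contradiction appears already at tree level and does not need asymptotic freedom. It covers massive QCD, $\mathcal N=1$ SUSY QCD and the Polchinski–Strassler theory with flavors. If amplitudes are instead defined by continuation in the momentum, we obtain exact sum rules: the entire topological susceptibility must come from infinitely long cylinders. The closed-string Hamiltonian then cannot have a gap, although the glueballs do. A nonpropagating three-form saturates the sum rules.

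## 1 Introduction and conclusions

At large $N$ the diagrams of $SU(N)$ QCD with $N_f$ flavors arrange themselves into surfaces, with a hole for each quark loop [1,2]. It has long been hoped that a string theory sums them. Following [3], we call a string *canonical* if glueballs are closed strings, mesons are open strings, and each topology contributes the integral over its moduli of a volume form computed by a 2d conformal field theory (CFT).

Bochicchio [3] gave two no-go theorems for such a string. Both start from the ultraviolet (UV) divergence of glueball amplitudes at order $N_f/N$ [4], a consequence of asymptotic freedom (AF) and of the quark contribution to the beta function. The first theorem sets this divergence against a closed-string tree diagram that is taken to be UV finite and, because of the mass gap, infrared finite. The second identifies the boundary state with the logarithm of the quark determinant, which diverges before any modulus is integrated. The underlying low-energy theorem was checked in [5]. A separate difficulty, due to pinched surfaces in certain gluonic correlators, is studied in [6].

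The renormalization argument leaves several cases open. It does not apply if the string tension is identified with $\Lambda_{QCD}^2$ rather than with its planar limit (Subsec. 2.2). It spares the Veneziano expansion [7], and theories without AF such as the Polchinski–Strassler (PS) theory [8] with flavors. It places no condition on tree diagrams or on the pure-glue string.

We replace the divergence by a finite quantity fixed by the axial anomaly, and obtain three results.

1. No canonical string solves the S matrix of massless large-$N$ QCD, whatever the relation between its parameters and those of QCD. This includes the Veneziano limit treated as a sum over holes. We assume neither the finiteness of closed-string trees nor a relation between the boundary state and the quark determinant.
2. For correlators, the canonical string fails at tree level, with or without AF.
3. If the integration rule is relaxed to allow continuation in the momentum, the closed-string Hamiltonian of the pure-glue theory must be gapless. Sum rules fix the weight of its gapless part.

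We use two inputs that [3] does not need. One is the standard world-sheet realization of flavor (Subsec. 2.1). The other is the $\theta$ dependence of the planar theory. For QCD this rests on lattice evidence [9,10], as the mass gap does. For the supersymmetric theories it is known exactly. The theorems are conditional on these inputs, and they do not exclude every string description of QCD (Sec. 7).

The $\eta'$ mass has been studied in particular holographic models [11–14]. The closest work is by Barbón, Hoyos, Mateos and Myers [11]. They identified the relevant annulus diagram and noted that finitely many glueballs contribute to it with the wrong sign. They attributed the mass to an uncomputed contact term, coming from the tower of closed strings or from the boundary of moduli space. Thacker, Xiong and Kamat [14] described the mass as a massless Ramond–Ramond exchange. An on-shell integrand that vanishes, with the mass recovered from a massless pole, is familiar from the anomalous $U(1)$ bosons of type I strings [15]. The contribution of this paper is to show, without choosing a background, that this vanishing is unavoidable for a QCD string, and to derive the resulting no-go theorems and sum rules.

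Sec. 2 states the premises and the theorems. Secs. 3–6 contain the proofs.

## 2 Premises and no-go theorems

### 2.1 The canonical string and its flavor structure

We take $N_f\ge2$ and assume nothing about the target space. For massless quarks, let $X$ be the unitary matrix that orients the chiral condensate. For massive quarks, let $X$ be the mass matrix. We work at $X=x\mathbf 1$, with $x=1$ or $x=m$ respectively. A rotation $g\in SU(N_f)$ of one chirality is nonanomalous and sends $X$ to $gX$.

The world-sheet theory is assumed to have the following properties.

**C1 (open/closed duality).** At fixed moduli the volume forms are finite, Poincaré covariant and continuous in the external momenta. A hole, together with the insertions on it, can be replaced by a closed-string state on which the form depends linearly.

**C2 (Chan–Paton rule).** The closed-string CFT is independent of $X$, which selects a boundary condition $b(X)$. For diagonal $X$,
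$$b\big(\mathrm{diag}(x_1,\dots,x_{N_f})\big)=b(x_1)\oplus\dots\oplus b(x_{N_f}). \tag{1}$$
Each summand is elementary: its only topological (position-independent) boundary operators are multiples of the identity. Mesons and quark bilinears are boundary insertions $\lambda\otimes v(p)$, with $\lambda$ a flavor matrix.

**C3 (nonanomalous chiral symmetry).** For $g\in SU(N_f)$ the boundary theories $b(X)$ and $b(gX)$ are isomorphic. The isomorphism preserves operator products and correlators, and acts trivially on closed strings.

**C4 (soft vertex operator).** Let $v(p)$ be the vertex operator of the Goldstone bosons in the massless theory, or of the pseudoscalar density in the massive one. For diagonal traceless $\lambda$, inserting $\oint\lambda\otimes v(0)$ differentiates a correlator on $b(e^{i\alpha\lambda}x)$ with respect to $\alpha$ at $\alpha=0$, with the Chan–Paton labels held fixed.

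C3 and C4 refer only to nonanomalous rotations. They require these to be symmetries of the CFT, which is stronger than invariance of the integrated amplitudes. The canonical string is completed by its integration rule [3].

**R.** An amplitude is the integral of its volume form over the moduli.

In R we allow a cutoff on the moduli. We also allow Poincaré-invariant closed-string insertions, such as those that renormalize the tension in the Fischler–Susskind mechanism [16].

We write $|B(x)\rangle$ for the state of an empty hole with boundary condition $b(x)$, and $|B;p\rangle$ for the state of the same hole carrying $\oint v(p)$.

### 2.2 What the renormalization argument leaves open

At fixed bare coupling and cutoff $\Lambda$, the invariant scale of QCD is related to its planar limit $\Lambda_P$ by [4]
$$\Lambda_{QCD}=\Lambda_P\Big(1+\frac{\beta_0^{NP}}{\beta_0^{P}}\log\frac{\Lambda}{\Lambda_P}+\dots\Big),\qquad \frac{\beta_0^{NP}}{\beta_0^{P}}=-\frac{2N_f}{11N}. \tag{2}$$
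All divergences of the massless S matrix are absorbed in $\Lambda_{QCD}$ [4]. Up to an overall power of $N$, a glueball amplitude is therefore
$$\mathcal A_0(\Lambda_{QCD})+\frac{N_f}{N}\mathcal A_1(\Lambda_{QCD})+\dots \tag{3}$$
with $\mathcal A_1$ finite.

If the tension is $T=\Lambda_P^2$, as in [3], the one-hole diagram must supply both $\mathcal A_1$ and the divergent term obtained by inserting (2) in $\mathcal A_0$. If $T=\Lambda_{QCD}^2$, it must supply only $\mathcal A_1$, and no conflict with finiteness arises.

We therefore allow any *matching*, meaning any identification of the string parameters with those of the gauge theory that is correct at leading order. Its $1/N$ corrections are arbitrary and may depend on $N_f$, the quark masses and the cutoff.

### 2.3 The anomaly in large-N QCD

Massless planar QCD breaks $U(N_f)\times U(N_f)$ to $U(N_f)$ [17]. For $X=\mathrm{diag}(e^{i\alpha_1},\dots,e^{i\alpha_{N_f}})$ the quadratic effective Lagrangian is [18–20]
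$$\mathcal L=\frac{F_\pi^2}{4}\sum_i(\partial\alpha_i)^2+\frac{\chi}{2}\Big(\sum_i\alpha_i\Big)^2. \tag{4}$$
Here $F_\pi^2=O(N)$, and $\chi=O(1)$ is the topological susceptibility of planar Yang–Mills theory. Lattice computations find $\chi>0$ [9,10].

Let $\Pi(p^2)$ be the amputated amplitude that mixes $\alpha_i$ and $\alpha_j$ for $i\ne j$. At leading order it comes from diagrams with two quark loops, which have the topology of an annulus. Eq. (4) gives the Witten–Veneziano relation
$$\Pi(0)=\chi,\qquad m_{\eta'}^2=\frac{2N_f\chi}{F_\pi^2}. \tag{5}$$

Connected correlators of $k$ normalized single-trace operators depend on $\theta$ through $\vartheta=\theta/N$ [20]:
$$\langle O_1\cdots O_k\rangle=N^{2-k}\big[G_0(\vartheta)+O(1/N)\big]. \tag{6}$$
This holds in the pure-glue theory and for quarks of fixed nonzero mass. All $\vartheta$ derivatives below are taken at $\vartheta=0$.

### 2.4 The no-go theorems

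**Theorem 1.** *Assume C1–C4 with massless quarks. At any genus and with any number of holes, the on-shell volume form for $\Pi$ vanishes identically once one vertex operator is integrated along its hole. Under R, the $\eta'$ is thus degenerate with the pions to all orders in $1/N$. If $\chi\neq0$, no canonical string solves the S matrix of massless large-$N$ QCD, for any matching. The same holds if QCD splits the $\eta'$ from the pions at any finite order in $1/N$.*

For the second theorem, consider an $SU(N)$ gauge theory with arbitrary adjoint fields and $N_f\ge2$ fundamental flavors of mass $m>0$. Suppose that the classical chiral symmetry is broken only by $m$, and that the planar theory has a mass gap. The beta function is arbitrary.

**Theorem 2.** *If $\partial_\vartheta G_0\ne0$ for some correlator with $k\geq 2$, no string obeying C1–C4 and R reproduces the tree-level correlators of this theory, for any matching. The hypothesis holds in QCD if $\chi\ne0$, in $\mathcal N=1$ SUSY QCD, and at generic coupling in the confining vacuum of PS with such flavors.*

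One may try to escape by weakening R.

**R′.** An amplitude at $p=0$ is the limit of the moduli integral at Euclidean $p\neq0$. For $\Pi$, any off-shell continuation of the integrand that is continuous at $p=0$ is allowed.

The two diagrams that matter are the annulus for $\Pi$, and the disk with one pseudoscalar density and $k$ closed strings at generic momenta. By C1 both take the form
$$\int_0^\infty d\tau\, I(\tau;p),\qquad I(\tau;p)=\langle D;p|\,e^{-\tau H}\,|B;p\rangle . \tag{7}$$
Here $H$ is the closed-string Hamiltonian and $\tau$ is the length of the cylinder attached to the hole. The state $\langle D;p|$ describes the rest of the surface, with its moduli integrated. We absorb overall signs into $I$, and remove the factor $N^{1-k}$ from the disk.

As the first theorem of [3] does, we now assume that closed-string trees are UV finite. We need this in the following uniform form.

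**U.** For finite $\tau_0$, the limit $p\to0$ commutes with integration over the region $\tau\le\tau_0$ of moduli space.

**Theorem 3.** *Suppose that a string obeying C1–C4, R′ and U solves the gauge theory, for some matching. Then, for every $\tau_0$,*
$$\lim_{p\to0}\int_{\tau_0}^\infty d\tau\, I(\tau;p)=\begin{cases}\chi&\text{(annulus, massless quarks)},\\[2pt] \partial_\vartheta G_0&\text{(disk, massive quarks)}.\end{cases} \tag{8}$$
*If the right-hand side is nonzero, $I$ has no bound that is integrable at large $\tau$ and uniform near $p=0$. In particular, $H$ has no gap.*

## 3 Independence of the boundary state from the axial phase

All three theorems follow from one fact.

**Lemma.** *C1–C4 imply*
$$|B(e^{i\alpha}x)\rangle=|B(x)\rangle\quad\text{for all }\alpha,\qquad |B;0\rangle=0. \tag{9}$$

*Proof.* We use the standard description of Chan–Paton labels by idempotents in the algebra of topological boundary operators (see, e.g., [21]). By C2, this algebra for $b(x\mathbf 1)=b(x)^{\oplus N_f}$ is the matrix algebra $\mathrm{Mat}_{N_f}(\mathbb C)$. A hole carrying the matrix $\mu$ is the state $(\mathrm{Tr}\,\mu)\,|B(x)\rangle$.

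Take $\lambda=\mathrm{diag}(1,-1,0,\dots,0)$ and $g=e^{i\alpha\lambda}\in SU(N_f)$. By (1),
$$b(gx)=b(e^{i\alpha}x)\oplus b(e^{-i\alpha}x)\oplus b(x)^{\oplus(N_f-2)}. \tag{10}$$
Let $\pi$ be the projector onto the first summand. It is a topological operator, and a hole carrying it is the state $|B(e^{i\alpha}x)\rangle$. Since that summand is elementary,
$$\pi^2=\pi\ne0,\qquad \pi\,\mathcal O\,\pi\in\mathbb C\,\pi\quad\text{for every topological }\mathcal O. \tag{11}$$

The isomorphism of C3 sends $\pi$ to a matrix $\mu\in\mathrm{Mat}_{N_f}(\mathbb C)$ that also satisfies (11). For an idempotent matrix of rank $r$, the space $\mu\,\mathrm{Mat}_{N_f}(\mathbb C)\,\mu$ has dimension $r^2$. Hence $r=1$ and $\mathrm{Tr}\,\mu=1$. The isomorphism preserves correlators and fixes the closed strings, so
$$|B(e^{i\alpha}x)\rangle=(\mathrm{Tr}\,\mu)\,|B(x)\rangle=|B(x)\rangle. \tag{12}$$

Now differentiate (12) at $\alpha=0$. By C4, the left-hand side gives the hole carrying $\oint\pi\lambda\otimes v(0)=\oint\pi\otimes v(0)$, which is $|B;0\rangle$. The right-hand side gives zero. ∎

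There is a second proof, which needs C3 only for empty holes. It assumes instead that $b(x)$ is a smooth single-valued function of the complex number $x$. Write $B(\alpha)=|B(e^{i\alpha}x)\rangle$. Invariance of the empty hole under $e^{i\beta\lambda}$, at $X=e^{i\alpha}x\mathbf 1$, gives
$$B(\alpha+\beta)+B(\alpha-\beta)=2B(\alpha). \tag{13}$$
Thus $B''=0$, so $B$ is affine in $\alpha$. It is also periodic, and hence constant.

Eq. (13) shows where the string and the gauge theory differ. The logarithm of the quark determinant changes by $i\alpha Q$ under $m\to e^{i\alpha}m$, where $Q$ is the topological charge. It satisfies (13) with a nonzero linear term, which a boundary state cannot have. The identification of the two in [3] therefore meets an obstruction that survives the subtraction of every divergence.

## 4 Inconsistency of the canonical string with the η′ mass

We prove Theorem 1. Let $\pi_i$ be the projector onto flavor $i$. The vertex operators for $\Pi$ are $\pi_i\otimes v(p)$ and $\pi_j\otimes v(-p)$, with $i\ne j$ and $p^2=0$.

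If they lie on the same hole, the Chan–Paton factor is $\mathrm{Tr}(\pi_i\pi_j)=0$. So they lie on different holes, and each is the only open-string insertion on its hole.

Fix any topology and integrate the first operator along its hole. This is an integral over a circle that contains no other insertion, so it is finite. Call the resulting form on the remaining moduli $\omega(p)$. By C1 it is linear in $|B;p\rangle$, and the Lemma gives $\omega(0)=0$.

The form $\omega(p)$ is a Lorentz scalar that depends on the single vector $p$. A boost along the direction of a null $p$ multiplies it by any $s>0$. Continuity at fixed moduli then gives
$$\omega(p)=\omega(sp)=\lim_{s\to0}\omega(sp)=\omega(0)=0\qquad(p^2=0). \tag{14}$$

The integral of $\omega$ over any region of moduli space is therefore zero. Poincaré-invariant closed-string insertions affect neither the linearity nor the covariance, so (14) holds in their presence too. Under R, $\Pi(0)=0$ for every topology.

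By the unbroken $U(N_f)$, the two-point amplitude for flavor matrices $\lambda_1,\lambda_2$ has the form
$$\Sigma\,\mathrm{Tr}(\lambda_1\lambda_2)+\Pi\,\mathrm{Tr}\lambda_1\,\mathrm{Tr}\lambda_2 . \tag{15}$$
Only $\Pi$ distinguishes the singlet. At the lowest order at which a splitting occurs, the self-energies of lower order are $O(p^2)$, and so the reducible graphs vanish on shell. The splitting at that order is proportional to $\Pi(0)$, which is zero in the string. Hence the string produces no splitting at any order.

In QCD the annulus already gives $\Pi(0)=\chi$. This is the leading term of $\Pi$, so the $1/N$ corrections to the matching cannot change it. They cannot change the string result either, since it vanishes term by term. ∎

Tying $T$ to the invariant scale of the Veneziano limit is one particular matching. A canonical string for that limit, in which the number of holes counts the power of $N_f/N$, thus fails at the first order of $m_{\eta'}^2$. Strings with no expansion in holes are outside the theorem.

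## 5 Inconsistency at tree level, with or without asymptotic freedom

### 5.1 Proof of Theorem 2

Give one flavor the mass $e^{i\alpha}m$. Define its pseudoscalar density by $P=-\partial\mathcal L/\partial\alpha$ at $\alpha=0$. In QCD, $P=-im\,\bar\psi\gamma_5\psi$.

Rotating one chirality of that flavor removes $\alpha$ from the action and leaves the adjoint fields unchanged. In a supersymmetric theory we rotate the whole chiral superfield. The anomaly turns the rotation into the shift $\theta\to\theta+\alpha$, which fixes our sign convention for $\theta$. Differentiating and using (6), we find for connected correlators
$$\int d^4y\,\langle P(y)\,O_1\cdots O_k\rangle=\frac{\partial}{\partial\theta}\langle O_1\cdots O_k\rangle=N^{1-k}\big[\partial_\vartheta G_0+O(1/N)\big]. \tag{16}$$
The mass gap ensures that the integral converges and is the $p\to0$ limit of the Fourier transform.

The order $N^{1-k}$ is the leading one for a correlator of one quark bilinear and $k$ single-trace operators. Its topology is the disk with one boundary puncture, which is a tree diagram. No $1/N$ correction to the matching affects it.

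In the string, the volume form for this disk is linear in $|B;0\rangle$, and it vanishes by the Lemma. Rule R then gives zero, contrary to (16). ∎

The proof uses the clause of C2 that a quark bilinear is a boundary insertion. One could evade it by adding to $\bar\psi\gamma_5\psi$ the closed-string vertex operator of the topological charge density, with coefficient proportional to $1/m$. That would abandon the correspondence between Feynman diagrams and world-sheets. Theorem 1 leaves no such freedom, since no massless glueball is available to mix with the $\eta'$.

### 5.2 The planar correlators depend on θ

Each theory named in Theorem 2 has a single-trace scalar $O$ with $\partial_\vartheta\langle O\rangle\ne0$.

- In QCD it is the topological charge density, because $\chi\ne0$.
- In $\mathcal N=1$ SUSY QCD it is the gluino bilinear. Its exact expectation value is proportional to $(e^{i\theta}\det X)^{1/N}$ [22], which also confirms (16) for $k=1$.
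- In the confining vacuum of PS, the planar gluino condensate is a nonconstant holomorphic function of $\vartheta/2\pi+4\pi i/g^2$, where $g^2$ is the 't Hooft coupling [23]. A fixed number of flavors does not alter it.

Choose such an $O$ with the lowest UV scaling dimension, $\Delta>0$. The operator product of the stress tensor $T_{\mu\nu}(y)$ with $O(0)$ contains $O$ itself. The dilatation Ward identity fixes its coefficient to be a nonzero multiple of
$$\Delta\,\frac{y_\mu y_\nu-\frac14\delta_{\mu\nu}y^2}{|y|^6}. \tag{17}$$
Planar operator-product coefficients are perturbative, and so independent of $\vartheta$. Therefore (17) times $\partial_\vartheta\langle O\rangle$ is the leading traceless term of $\partial_\vartheta\langle T_{\mu\nu}(y)O(0)\rangle$ as $y\to0$.

This correlator is thus nonzero at separated points, and hence at generic momentum. The hypothesis of Theorem 2 holds with $k=2$.

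## 6 Sum rules for the closed-string channel

We prove Theorem 3. Let $\mathcal W$ denote the right-hand side of (8). By R′, together with (5) or (16),
$$\lim_{p\to0}\int_0^\infty d\tau\,I(\tau;p)=\mathcal W. \tag{18}$$
By continuity and the Lemma, the volume form tends to zero at every point of moduli space as $p\to0$. Then U gives
$$\lim_{p\to0}\int_0^{\tau_0}d\tau\,I(\tau;p)=0. \tag{19}$$
Subtracting (19) from (18) proves (8).

Suppose that $|I(\tau;p)|\le h(\tau)$ for large $\tau$ and small $p$, with $h$ integrable. Then (8) gives
$$|\mathcal W|\le\int_{\tau_0}^\infty h(\tau)\,d\tau \tag{20}$$
for every large $\tau_0$, and so $\mathcal W=0$.

By a gap we mean that $\|e^{-\tau H}\|\le Ce^{-\delta\tau}$ for small $p$ and some $\delta>0$. The norm is any in which the two states in (7) are bounded after propagating for a fixed length. A gap gives $h\propto e^{-\delta\tau}$, and is excluded if $\mathcal W\neq0$. ∎

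The same argument excludes gapless channels with a uniform tail $\tau^{-1-\epsilon}$. By C2, $H$ belongs to the closed-string CFT of the pure-glue theory. Theorem 3 thus constrains any string for planar Yang–Mills theory to which quarks can be added in this way.

The sum rule also fixes the strength of a massless exchange. Suppose that, uniformly for small $p$,
$$I(\tau;p)=r(p)\,e^{-\tau p^2}+O(e^{-\delta\tau}). \tag{21}$$
The integral in (8) is then $r(p)e^{-\tau_0p^2}/p^2+O(e^{-\delta\tau_0})$. Taking $p\to0$ and afterwards $\tau_0\to\infty$ gives
$$r(p)=\mathcal W\,p^2+o(p^2). \tag{22}$$
The massless mode must be present, but it produces no pole in these amplitudes.

## 7 The way out, and existing string models

### 7.1 A nonpropagating three-form saturates the sum rules

Eq. (22) is realized by the well-known three-form description of the topological charge [19,24,25]. Let $K_\mu$ be the dual of the three-form and let $\varphi=\sum_i\alpha_i$. Let $\sigma$ be the topological charge density induced by sources for the $O_i$, so that $i\int\sigma$ is the $\theta$ derivative of their connected generating functional. Consider
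$$S=\int d^4y\,\Big[\frac{(\partial\cdot K-\sigma)^2}{2\chi}+\frac{(\partial_\mu K_\nu-\partial_\nu K_\mu)^2}{4\chi}-i\varphi\,\partial\cdot K\Big], \tag{23}$$
where the second term fixes the gauge.

The propagator of $K_\mu$ is $\chi\,\delta_{\mu\nu}/p^2$. Only $\partial\cdot K$ is gauge invariant. Its two-point function is a constant in momentum space, so no particle propagates. Integrating out $K_\mu$ leaves the Lagrangian $\frac{\chi}{2}\varphi^2-i\varphi\sigma$, which reproduces both (5) and (16). In each term the exchange contributes the factor
$$\frac{p^2}{p^2}=\int_0^\infty d\tau\;p^2e^{-\tau p^2}. \tag{24}$$
This integrand vanishes on shell at every $\tau$, as (14) demands, and it satisfies (8).

The gap of $H$ in Theorem 3 therefore cannot be replaced by the mass gap of the glueballs. The same distinction bears on the first theorem of [3], where convergence at large $\tau$ is inferred from the glueball spectrum.

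### 7.2 The Sakai–Sugimoto model

In the model of [13], $X$ is the holonomy of the flavor gauge field along the noncompact direction of $N_f$ D8-branes. A constant change of $X$ is a gauge transformation on the branes that is nontrivial at infinity. It leaves the Wilson loop around every hole unchanged. Thus C2–C4 and the Lemma can be seen directly in the sigma-model action.

The model has a nonzero $\eta'$ mass, which comes from a Ramond–Ramond field [13] through an exchange of the form (24) [14]. It escapes the theorems in the way Theorem 3 allows. The model is not QCD, since it is not asymptotically free. By (8), however, any string for QCD that obeys C1–C4, R′ and U must share this feature: the whole Witten–Veneziano mass has to come from the boundary $\tau=\infty$ of moduli space.

## References

[1] G. 't Hooft, Nucl. Phys. B 72 (1974) 461.

[2] G. Veneziano, Nucl. Phys. B 117 (1976) 519.

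[3] M. Bochicchio, *Renormalization in large-N QCD is incompatible with open/closed string duality*, arXiv:1703.10176.

[4] M. Bochicchio, Phys. Rev. D 95 (2017) 054010, arXiv:1701.07833.

[5] M. Becchetti and M. Bochicchio, *OPE and a low-energy theorem in QCD-like theories*, arXiv:1810.08527.

[6] M. Bochicchio, M. Papinutto and F. Scardino, *Large-N expansion in SU(N) Yang-Mills-like theories*, arXiv:2611.19144.

[7] M. Bochicchio, *Open/closed string duality is incompatible with renormalization in 't Hooft large-N QCD, but not in Veneziano large-N QCD*, PoS EPS-HEP2017 (2017) 539.

[8] J. Polchinski and M. J. Strassler, arXiv:hep-th/0003136.

[9] C. Bonanno, C. Bonati and M. D'Elia, JHEP 03 (2021) 111, arXiv:2012.14000.

[10] A. Athenodorou and M. Teper, arXiv:2106.00364.

[11] J. L. F. Barbón, C. Hoyos, D. Mateos and R. C. Myers, *The holographic life of the η′*, arXiv:hep-th/0404260.

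[12] A. Armoni, *Witten–Veneziano from Green–Schwarz*, JHEP 06 (2004) 019, arXiv:hep-th/0404248.

[13] T. Sakai and S. Sugimoto, *Low energy hadron physics in holographic QCD*, arXiv:hep-th/0412141.

[14] H. B. Thacker, C. Xiong and A. S. Kamat, Phys. Rev. D 84 (2011) 105011, arXiv:1104.3063.

[15] I. Antoniadis, E. Kiritsis and J. Rizos, *Anomalous U(1)s in type I superstring vacua*, arXiv:hep-th/0204153.

[16] W. Fischler and L. Susskind, Phys. Lett. B 171 (1986) 383.

[17] S. Coleman and E. Witten, Phys. Rev. Lett. 45 (1980) 100.

[18] E. Witten, Nucl. Phys. B 156 (1979) 269.

[19] G. Veneziano, Nucl. Phys. B 159 (1979) 213; P. Di Vecchia and G. Veneziano, Nucl. Phys. B 171 (1980) 253.

[20] E. Witten, Annals Phys. 128 (1980) 363.

[21] G. W. Moore and G. Segal, arXiv:hep-th/0609042.

[22] K. Intriligator and N. Seiberg, arXiv:hep-th/9509066.

[23] N. Dorey, JHEP 07 (1999) 021, arXiv:hep-th/9906011.

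[24] M. Lüscher, Phys. Lett. B 78 (1978) 465.

[25] A. Aurilia, Y. Takahashi and P. K. Townsend, Phys. Lett. B 95 (1980) 265.
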